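\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Normal numbers in bases $\beta$ and $-\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiplicatively dependent integer bases have the same normal numbers. We show that the corresponding statement for positive and negative beta expansions is false for most bases, and that its validity is tied to Pisot numbers. For $\beta>3$, leaving aside Salem numbers and a zero-dimensional set of transcendental numbers, the bases $\beta$ and $-\beta$ have the same normal numbers if and only if $\beta$ is a Pisot number. In the non-Pisot case, the two expansions of almost every number are independent. Moreover, Host's equidistribution theorem and Furstenberg's intersection bound hold for measures and sets of large dimension, although the two maps have the same entropy.

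We obtain the same conclusions for two distinct dependent bases of any size and sign when an orbit of~$1$ escapes at an expanding place. For example, $3/2$, $-3/2$ and $9/4$ have three different sets of normal numbers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} is a real number $b$ with $|b|>1$. For $\beta>1$, expansions in the bases $\beta$ and $-\beta$ are generated by the maps
\begin{align*}
T_\beta&:\,[0,1)\to[0,1)\,, & x&\mapsto \beta x-\lfloor\beta x\rfloor\,,\\
T_{-\beta}&:\,(0,1]\to(0,1]\,, & x&\mapsto -\beta x+\lfloor\beta x\rfloor+1\,.
\end{align*}
The first goes back to R\'enyi~\cite{Renyi}. The second is the map of Ito and Sadahiro~\cite{IS}, in the coordinates of Liao and Steiner~\cite{LS}. In both cases $T_b(x)=bx-d(x)$ with an integer $d(x)$, and
\[
x=\sum_{k\ge1}d_k(x)\,b^{-k}\,,\qquad d_k(x)=d\big(T_b^{k-1}(x)\big)\,.
\]
(For $b<0$, these digits are the negatives of those in~\cite{LS}.)

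The map $T_b$ has a unique absolutely continuous invariant probability measure~$\nu_b$. This measure is exact, and it is the only measure with the maximal entropy $\log|b|$. For positive bases, see Rohlin~\cite{Rohlin} and Hofbauer~\cite{Hofbauer}. For negative bases, both facts were established in full by Liao and Steiner~\cite{LS}. A real number is \emph{normal in base~$b$} if its $T_b$-orbit modulo~$1$ is equidistributed with respect to~$\nu_b$. Let $\cN(b)$ be the set of these numbers.

Two bases $b,c$ are \emph{dependent} if $\log|b|/\log|c|$ is rational. By the work of Cassels~\cite{Cassels} and W.~Schmidt~\cite{Schmidt}, integers $b,c\ge2$ satisfy $\cN(b)=\cN(c)$ if and only if they are dependent. For independent integers, much more is known. Almost every point of an ergodic $T_b$-invariant measure of positive entropy is normal in base~$c$. This is Host's theorem~\cite{Host}, completed by Hochman and Shmerkin~\cite{HS}, who also allow $b>1$ to be real and $c$ to be a Pisot number. Shmerkin~\cite{Shmerkin} and Wu~\cite{Wu} proved Furstenberg's bound for the dimension of intersections of invariant sets. Bergelson and Son~\cite{BS} showed that almost every number is jointly normal for several expansions with distinct entropies. See~\cite{Algom} for a survey and for open problems on non-Pisot bases.

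None of these results applies to the pair $\beta,-\beta$. Kalle~\cite{Kalle} determined the $\beta<2$ for which $T_\beta$ and $T_{-\beta}$ are isomorphic, and Zhao~\cite{Zhao} studied the common invariant measures of the dependent pair $\beta,\beta^2$. To our knowledge, however, no two dependent bases were known to have different normal numbers.

In this paper we show that dependent non-Pisot bases behave to a large extent like independent ones. We prove versions of Host's theorem (Theorem~\ref{t:host}) and of the intersection bound (Theorem~\ref{t:inter}) for them. It follows that the numbers which are normal in one base and not in the other form a set of Hausdorff dimension~$1$. Dependent Pisot bases, on the other hand, have the same normal numbers (Theorem~\ref{t:pisot}). This leads to a characterisation of Pisot numbers (Corollary~\ref{c:iff}).

For independent bases, rigidity comes from an irrational rotation of the scales. Here there is no such rotation, and we use a second absolute value on $\Q(b,c)$ instead. Summing the digits of~$x$ in the corresponding completion gives a function~$\Phi_b(x)$. We prove that $\Phi_b$ and $\Phi_c$ do not agree on any interval, even up to translations. Exact coincidences between digit blocks in the two bases are then exponentially rare, and a theorem of Shmerkin turns this into a bound for approximate coincidences. The use of his theorem for counting intersections comes from~\cite{Shmerkin}, and the passage from ergodic measures to self-similar measures built on long blocks follows Jordan and Rapaport~\cite{JR}.

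The classification that we obtain is not complete. We do not treat Salem numbers, nor a set of transcendental numbers of Hausdorff dimension~$0$. Some further pairs of algebraic integers remain open; they are described at the end of the paper.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:cyl} contains two counting lemmas for cylinders. The functions $\Phi_b$ are compared in Section~\ref{sec:conj}, and coincidences are counted in Section~\ref{sec:coin}. The main results are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

Throughout, $b\ne c$ are dependent bases. We fix even positive integers $p,q$ with $|b|^p=|c|^q$ and set
\[
B=b^p=c^q\,,\qquad T=T_b^p\,,\qquad S=T_c^q\,.
\]
Thus $T$ and $S$ have the same slope~$B$. Integers $\ge2$ count as Pisot numbers.

With the convention $T_\beta(1)=\beta-\lfloor\beta\rfloor$, a number $\beta>1$ is a \emph{Parry number} if the orbit of~$1$ under $T_\beta$ is finite, and an \emph{Yrrap number} if its orbit under $T_{-\beta}$ is finite. We call a base $b$ \emph{divergent} if the $T_b$-orbit of~$1$ is unbounded for some absolute value $\|\cdot\|$ on $\Q(b)$ with $\|b\|>1$.

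\begin{lemma}\label{l:div}
A base $b$ is divergent if it is not an algebraic integer. It is also divergent if it is an algebraic integer with no conjugate of modulus~$1$ and the $T_b$-orbit of~$1$ is infinite.
\end{lemma}

\begin{proof}
In the first case there is a non-archimedean absolute value with $\|b\|>1$, and then $\|T_b^n(1)\|=\|b\|^n$. In the second case, the orbit is an infinite set of algebraic integers in $\Q(b)$, so it is unbounded under some complex embedding. This embedding cannot send $b$ into the open unit disc.
\end{proof}

Let $\cE$ be the set of $\beta>1$ for which some power $\gamma=\beta^r$, $r\in\Q_{>0}$, and some $H\ge1$ have the following property: for every $R$ and all sufficiently large~$n$, there is $P\in\Z[X]$ of degree at most $n$ and height at most $H$ with $0<|P(\gamma)|<e^{-Rn}$. By Liouville's inequality, $\cE$ contains no algebraic number. It has Hausdorff dimension~$0$; see \cite[Section~5]{Hochman}.

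Our standing hypothesis is that $|b|\notin\cE$ and that one of the following holds:
\begin{itemize}
\item[(A)] $b$ or $c$ is divergent;
\item[(B)] $c=-b$, and $|b|>3$ is neither a Pisot number nor a Salem number.
\end{itemize}
We refer to this hypothesis as~$(*)$. It is symmetric in $b$ and~$c$.

\begin{theo}\label{t:host}
Assume $(*)$. There is $s_0<1$ with the following property. Let $\mu$ be an ergodic $T$-invariant measure of entropy greater than $s_0\log B$, and let $t\in\R$. Then, for $\mu$-almost every~$x$, the sequence
\[
\big(T^n(x),\,S^n(x+t \bmod 1)\big)_{n\ge0}
\]
is equidistributed with respect to $\mu\times\nu_c$. In particular, $x+t$ is normal in base~$c$.
\end{theo}

\begin{theo}\label{t:inter}
Assume $(*)$. There is $s_0<1$ such that, for all sets $X,Y$ with $T_b(X)\subseteq X$, $T_c(Y)\subseteq Y$ and all $t\in\R$,
\[
\dim_H\big(X\cap(Y-t)\big)\le\max\big\{s_0,\ \overline{\dim}_B X+\overline{\dim}_B Y-1\big\}\,,
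\]
where $\overline{\dim}_B$ is the upper box dimension.
\end{theo}

In contrast to the case of independent integers, one cannot in general take $s_0=0$ in these theorems; see Proposition~\ref{p:threshold}.

\begin{cor}\label{c:dim}
Under $(*)$, both $\cN(c)\setminus\cN(b)$ and $\cN(b)\setminus\cN(c)$ have Hausdorff dimension~$1$.
\end{cor}

\begin{proof}
The map $T$ has horseshoes of entropy arbitrarily close to $\log B$, by~\cite{MZ}. Hence it has ergodic measures $\mu$ whose entropy $h$ is smaller than $\log B$ and arbitrarily close to it. Almost every point of such a measure is not normal in base~$b$, and it is normal in base $c$ by Theorem~\ref{t:host}. By the Shannon--McMillan--Breiman theorem and Lemma~\ref{l:count}~(ii) below, sets of full $\mu$-measure have dimension at least $h/\log B$. Now exchange $b$ and~$c$.
\end{proof}

The next statement is much easier. It rests on the finiteness of the set of carries, which is well known for Pisot numbers; see~\cite{FL} for the bases $\beta$ and~$-\beta$.

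\begin{theo}\label{t:pisot}
If $|b|$ and $|c|$ are Pisot numbers, then $\cN(b)=\cN(c)$. Moreover, all points $(T^n(x),S^n(x))$ with $x\in(0,1)$, $n\ge0$, lie on finitely many lines.
\end{theo}

\begin{cor}\label{c:iff}
Let $\beta>3$ be neither a Salem number nor in~$\cE$. The following are equivalent.
\begin{enumerate}
\item $\beta$ is not a Pisot number.
\item Some number is normal in base $\beta$ but not in base $-\beta$.
\item Some number is normal in base $-\beta$ but not in base $\beta$.
\item For Lebesgue almost every $x\in(0,1)$, the sequence $(T_\beta^n(x),T_{-\beta}^n(x))_{n\ge0}$ is equidistributed with respect to $\nu_\beta\times\nu_{-\beta}$.
\end{enumerate}
Statements (2)--(4) also hold for $1<\beta\le3$, $\beta\notin\cE$, if $\beta$ or $-\beta$ is divergent.
\end{cor}

\begin{proof}
If $\beta$ is a Pisot number, then (2)--(4) fail by Theorem~\ref{t:pisot}. In the other cases, $(*)$ holds for $b=\beta$, $c=-\beta$, and Corollary~\ref{c:dim} gives (2) and~(3). Theorem~\ref{t:host} with $p=q=2$ and $\mu=\nu_\beta$ gives (4) along even~$n$, since $\nu_\beta$ is equivalent to Lebesgue measure. Applying $T_\beta\times T_{-\beta}$ gives it along odd~$n$.
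\end{proof}

Lemma~\ref{l:div} and Corollary~\ref{c:dim} show that inclusions between sets of normal numbers are strongly restricted.

\begin{cor}\label{c:parry}
Let $b\ne c$ be dependent bases with $|b|\notin\cE$ and $\cN(b)\subseteq\cN(c)$. Then $b$ and $c$ are algebraic integers. If they have no conjugates of modulus~$1$, then each of them is a Parry number or the negative of an Yrrap number.
\end{cor}

\section{Cylinders and entropy}\label{sec:cyl}

A point $x\in(0,1)$ is a \emph{cut} of $T_b$ of \emph{level}~$n$ if $n\ge1$ is minimal with $b\,T_b^{n-1}(x)\in\Z$. Cuts form a countable dense set. The \emph{cylinders} of level $n$ are the components of the complement in $(0,1)$ of the cuts of level at most~$n$.

For the map~$T$, \emph{order}~$m$ means level $pm$; for $S$, it means level~$qm$. On a cylinder $u$ of $T$ of order~$m$, we have
\[
T^m(x)=B^mx-[u]\quad\text{with}\quad[u]\in\Z[b]\,,
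\]
and we use the same notation for cylinders $w$ of~$S$. A cylinder of order $m$ is identified with the word of the $m$ cylinders of order~$1$ visited by its points. These words define subshifts, which code $T$ and $S$ bijectively outside countable sets.

The measure $\nu_b$ is the only $T$-invariant measure of entropy $\log B$. Indeed, the average of such a measure under $T_b$ is~$\nu_b$, so it is absolutely continuous with respect to~$\nu_b$, and $\nu_b$ is exact. The same holds for $\nu_c$ and~$S$, and for the two subshifts.

\begin{lemma}\label{l:count}
Each of the maps $T$, $S$ has the following properties.
\begin{enumerate}
\item[(i)] The number of cylinders of order $m$ lies between $B^m$ and $CB^m$, with a constant~$C$.
\item[(ii)] For all $\eps,L>0$ there is $C$ such that, for $0\le j\le m$, an interval of length at most $LB^{-m}$ that contains no cut of order at most $m-j$ meets at most $Ce^{\eps j}$ cylinders of order~$m$.
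\end{enumerate}
\end{lemma}

Note that the condition on cuts in (ii) is void when $j=m$.

\begin{proof}
Choose $k$ with $B^k>2$ and $2^{1/k}\le e^\eps$. Choose $\eta>0$ smaller than the distance between any two cuts of order at most~$k$. These cuts divide an interval of length $\ell$ into at most $2+\ell/\eta$ parts, and into at most two parts if $\ell\le\eta$.

Let $c_m$ be the number of cylinders of order~$m$. Their images under the $m$-th iterate have total length $B^m$, and each has length at most~$1$. Hence $c_m\ge B^m$ and $c_{m+k}\le 2c_m+B^m/\eta$, which gives~(i).

The interval in (ii) meets one cylinder of order $m-j$. As long as $LB^{i-m}\le\eta$, the number of cylinders that it meets at most doubles from order $i$ to order $i+k$. The remaining orders are bounded in number and contribute a bounded factor.
\end{proof}

Let $f$ and $g$ be real functions on the subshifts of $T$ and $S$ that depend on finitely many letters, with $\int g\,d\nu_c=0$, and let $\delta>0$. A pair $(u,w)$ of cylinders of order $m$ of $T$ and $S$ is \emph{bad} if
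\[
\Big|\sum_n f(\sigma^nu)\,g(\sigma^nw)\Big|>\delta m\,.
\]
Here $\sigma$ is the shift, and $n$ runs over the positions for which the term is defined.

\begin{lemma}\label{l:bad}
There is $\kappa>0$ such that, for all large~$m$, every $u$ belongs to at most $e^{-\kappa m}B^m$ bad pairs.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence of orders~$m$, we then find a word $u$ and a set of at least $B^me^{-o(m)}$ words~$w$ for which $(u,w)$ is bad and the sum has a fixed sign. Choose $w$ uniformly in this set, and a position uniformly in $\{1,\dots,m\}$. A subsequential limit of the resulting laws is a stationary process $(u_n,w_n)_{n\in\Z}$ with $|\mathbb{E}(fg)|\ge\delta$.

For fixed~$k$, subadditivity of entropy shows that the block of $w$ of length $k$ at the chosen position has entropy at least $k\log B-o(1)$, given the position. The position determines the block of~$u$. Therefore, in the limit,
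\[
H(w_1\cdots w_k\mid u_1\cdots u_k)\ge k\log B\quad\text{for all } k\,.
\]
Hence $(w_n)$ has law~$\nu_c$, and its entropy relative to $\mathbf u=(u_n)_{n\in\Z}$ equals its entropy. This means that
\[
H\big(w_1\cdots w_k\mid (w_n)_{n>k},\mathbf u\big)=H\big(w_1\cdots w_k\mid (w_n)_{n>k}\big)\quad\text{for all } k\,.
\]
Thus $\mathbb{E}(g\mid (w_n)_{n>k},\mathbf u)=\mathbb{E}(g\mid (w_n)_{n>k})$ for large~$k$. By exactness, the right-hand side tends to $0$ in $L^1$. So $\mathbb{E}(fg)=0$, a contradiction.
\end{proof}

\section{Conjugate expansions}\label{sec:conj}

Let $K=\Q(b,c)$. In case~(A), choose an absolute value that makes $b$ or $c$ divergent and extend it to~$K$. In case~(B), we may assume that (A) fails. Then $|b|$ is an algebraic integer with another conjugate of modulus greater than~$1$, and we take the absolute value of this embedding. In both cases we have an absolute value $\|\cdot\|$ on~$K$, not equivalent to the usual one, with $\|b\|>1$ and $\|c\|>1$. Let $\hat K$ be the completion.

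For $x\in(0,1)$ not a cut, and $n\in\Z$, set
\[
\Phi_b(x+n)=n+\sum_{k\ge1}d_k(x)\,b^{-k}\in\hat K\,.
\]
This function is defined and continuous outside a countable set, and it has one-sided limits everywhere. Its values on $(0,1)$ lie in a compact set. We have
\begin{equation}\label{e:phi}
\Phi_b(x+1)=\Phi_b(x)+1\quad(x\in\R)\,,\qquad \Phi_b(x)=b^{-1}\Phi_b(bx)\quad(0<x<1)\,.
\end{equation}
Identities between such functions are understood to hold outside a countable set. By continuity, this is the same as almost everywhere.

We say that $b$ and $c$ are \emph{linked} if, for some $t\in\R$, the function $\Phi_c(x+t)-\Phi_b(x)$ is constant on some interval. The aim of this section is to show that $(*)$ excludes this.

\begin{lemma}\label{l:levels}
Every subinterval $I$ of $(0,1)$ contains cuts of $T_b$ of all sufficiently large levels. If $b>0$ and $x_0$ is a cut, then, for large~$n$, the interval $(x_0,x_0+b^{-n})$ is a cylinder of level $n$ whose right endpoint has level~$n$.
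\end{lemma}

\begin{proof}
For $b>0$, we have $T_b^k(x_0+x)=b^kx$ for small $x>0$, where $k$ is the level of~$x_0$. This gives both claims.

Let $b<0$. By \cite[Theorem~2.2]{LS}, $T_b^n(I)$ contains the support of $\nu_b$ in $(0,1]$ for all large~$n$. A cut of level $k$ is mapped to $1$ by~$T_b^k$. So the orbit of $1$ is finite or contains no cut, and the support contains a cut $y$ outside this orbit. Let $j$ be its level. If $x\in I$ and $T_b^n(x)=y$, then $x$ is not a cut of level at most~$n$, hence it is a cut of level $n+j$.
\end{proof}

\begin{prop}\label{p:A}
In case \textup{(A)}, the bases $b$ and $c$ are not linked.
\end{prop}

\begin{proof}
Let $J_b=\Phi_b(0+)-\Phi_b(0-)$. By~\eqref{e:phi}, the jump of $\Phi_b$ at a cut of level $n$ has absolute value $\|b\|^{-n}\|J_b\|$. Moreover, $J_b=1-\Phi_b(1-)$ if $b>0$, and $J_b=(1-b^{-1})(1-\Phi_b(1-))$ if $b<0$. If the orbit of $1$ is infinite, then it contains no cut, and
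\[
T_b^n(1)=b^n\big(1-\Phi_b(1-)\big)+O(1)\quad\text{in }\hat K\,.
\]
Hence (A) implies that $J_b\ne0$ or $J_c\ne0$.

Suppose that $\Phi_c(x+t)-\Phi_b(x)$ is constant on~$I$. We may assume that $I$ and $I+t$ lie in $(0,1)$. The two functions have the same jumps there. So $J_b$ and $J_c$ are both non-zero, and $x\mapsto x+t$ maps the cuts of $T_b$ in $I$ onto the cuts of $T_c$ in $I+t$. The levels $n$ and $n'$ of corresponding cuts satisfy $\|b\|^{-n}\|J_b\|=\|c\|^{-n'}\|J_c\|$. By Lemma~\ref{l:levels}, each of $\|b\|$ and $\|c\|$ is an integer power of the other. Thus $p=q$ and $c=-b$. Say $b=\beta>0$. Then $n'=n+e$ with a fixed integer~$e$.

Let $x_0\in I$ be a cut, and $y_0=x_0+t$. For large~$n$, the interval $(y_0,y_0+\beta^{-n})$ is a cylinder of $T_{-\beta}$ of level $k=n+e$, and its right endpoint has level~$k$. Its image under $T_{-\beta}^k$ is therefore $(1-\beta^e,1)$ for even $k$ and $(0,\beta^e)$ for odd~$k$. So the limit $T_{-\beta}^k(y_0+)$ alternates between $1-\beta^e$ and~$\beta^e$, which gives
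\[
\beta^e\equiv-\beta(1-\beta^e)\,,\qquad 1-\beta^e\equiv-\beta^{e+1}\pmod 1\,.
\]
Adding these congruences, we get $\beta\in\Z$. But integer bases are not divergent.
\end{proof}

In the rest of this section we are in case~(B). We write $\beta=|b|>3$ and $\Phi=\Phi_\beta$, and we note that $\beta\notin\Z$.

\begin{lemma}\label{l:periods}
If $\Phi(x+\delta)-\Phi(x)$ is constant on an interval of length~$1$, then $\delta\in\Z$.
\end{lemma}

\begin{proof}
By~\eqref{e:phi}, the function is equal to a constant $\Gamma(\delta)$ on all of~$\R$. These $\delta$ form a group $G\supseteq\Z$. The map $\Gamma:G\to\hat K$ is a homomorphism with $\Gamma(1)=1$. It is continuous, because $\Phi$ is continuous outside a countable set.

Suppose that $G$ is dense. Then $\Gamma$ extends continuously to~$\R$. So $\hat K$ is not totally disconnected, that is, $\hat K$ is $\R$ or $\mathbb{C}$, and $\Gamma(\delta)=\delta$. Since $\Phi(0+)=0$, we get $\Phi(x)=x$. By~\eqref{e:phi}, the image of $\beta$ in $\hat K$ is then $\beta$ itself, contrary to the choice of $\|\cdot\|$.

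Hence $G=\frac1k\Z$ for some $k\ge1$. If $k\ge2$, then~\eqref{e:phi} shows that $\Phi(x+\beta/k)-\Phi(x)$ is constant on $(0,\beta(1-1/k))$. Thus $\beta/k\in G$ and $\beta\in\Z$, a contradiction.
\end{proof}

Define $\Psi$ on $(0,\infty)$ by $\Psi(x)=\beta^k\Phi(\beta^{-k}x)$, for any $k$ with $\beta^{-k}x<1$. Then $\Psi=\Phi$ on $(0,\beta)$, and $\Psi(\beta x)=\beta\Psi(x)$. Two subintervals $I$ and $I+\delta$ of $(0,\infty)$ are \emph{congruent}, written $I\cong I+\delta$, if $\Psi(x+\delta)-\Psi(x)$ is constant on~$I$. An interval $(y,z)$ is \emph{symmetric} if $\Psi(x)+\Psi(y+z-x)$ is constant on it. Both properties are preserved under multiplication by powers of~$\beta$. Subintervals of $(0,\beta)$ that differ by an integer are congruent.

\begin{lemma}\label{l:exponent}
There is no $\delta>0$ with $(0,\beta\delta)\cong(\delta,\delta+\beta\delta)$.
\end{lemma}

\begin{proof}
After multiplication by a power of~$\beta$, we may assume that $1/\beta<\delta\le1$. Then $(0,1)\cong(\delta,\delta+1)$, so $\delta=1$ by Lemma~\ref{l:periods}. It follows that $(\beta-1,\beta)\cong(\beta,\beta+1)$. From $(1,1+1/\beta)\cong(0,1/\beta)$ we get $(\beta,\beta+1)\cong(0,1)$. Hence $(\beta-1,\beta)\cong(0,1)$, which contradicts Lemma~\ref{l:periods}.
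\end{proof}

We now show that a link forces a mirror symmetry of~$\Phi$, and that this symmetry forces $\beta$ to be a Pisot number. Mirror symmetry of the words associated with Parry numbers was studied in~\cite{AFMP,DMV}, where the polynomials of Case~1 below also occur.

\begin{prop}\label{p:B}
In case \textup{(B)}, the bases $\beta$ and $-\beta$ are not linked.
\end{prop}

\begin{proof}
Suppose that they are. Consider relations of the form
\begin{equation}\label{e:rel}
\Phi_{-\beta}(\epsilon x+t)-\epsilon\,\Phi(x)\ \text{ is constant on } I\,,\qquad\epsilon=\pm1\,.
\end{equation}
If neither $x$ nor $\epsilon x+t$ is an integer for $x\in I$, then~\eqref{e:phi} gives such a relation with sign $-\epsilon$ on an interval of length $\beta|I|$. The integer values of $x$ and $\epsilon x+t$ divide an interval of length less than $1$ into at most three parts. As $\beta>3$, we reach a relation on an interval of length~$1$, and hence on~$\R$. This relation holds on an interval of length at least $1/2$ without such integer values, so there is also a relation on $\R$ with the opposite sign. Subtracting the two, we find $a\in[0,1)$ such that $\Phi(x)+\Phi(a-x)$ is constant on~$\R$.

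Thus $(y,z)\subseteq(0,\beta)$ is symmetric whenever $y+z\equiv a\pmod1$. By Lemma~\ref{l:periods}, we have the following converse:
\begin{equation}\label{e:centre}
\text{if $(y,z)\subseteq(0,\beta)$ is symmetric and $z-y\ge1$, then $y+z\equiv a\pmod 1$.}
\end{equation}
In particular, $(0,a)$ and $(a,1)$ are symmetric, and so are $(0,\beta a)$ and $(\beta a,\beta)$. Put $N=\lfloor\beta\rfloor$ and $\theta=\beta-N$.

\medskip\noindent\textbf{Case 1:} $\beta a<1$. Applying~\eqref{e:centre} to $(\beta a,\beta)$ gives $(\beta-1)a=1-\theta$, so $a>0$. Choose $k\ge2$ with $1\le\beta^ka<\beta$. By~\eqref{e:centre}, $j=(\beta^k-1)a$ is an integer, and $1\le j\le N$. Substituting $a=(N+1-\beta)/(\beta-1)$, we obtain
\[
\beta^k=N\beta^{k-1}+\cdots+N\beta+(N+1-j)\,.
\]
The coefficients are positive and non-increasing, so $\beta$ is a Pisot number by Brauer's theorem~\cite{Brauer}. This contradicts~(B).

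\medskip\noindent\textbf{Case 2:} $\beta a\ge1$. Now $\beta a\equiv a\pmod1$. Put $\ell=1-a$. We have $\beta\ell<1$, since otherwise~\eqref{e:centre} would also give $\beta a+\beta\equiv a$. It follows that
\[
(\beta-1)\ell=\theta\,,\qquad \beta\cdot(a,1)=(N-\ell,N+\theta)\,.
\]
Therefore $(1-\ell,1+\theta)$ is symmetric. Its reflection preserves $(1,1+\theta-\ell)$, and it maps the symmetric interval $(a,1)$ to $(1+\theta-\ell,1+\theta)$. Hence
\begin{equation}\label{e:two}
(0,\theta-\ell)\ \text{ is symmetric}\,,\qquad(\theta-\ell,\theta)\cong(a,1)\,.
\end{equation}

Choose $k\ge1$ with $1\le\beta^k(\theta-\ell)<\beta$. By~\eqref{e:centre}, this number equals $a+i$ with an integer $1\le i\le N-1$. If $i=N-1$, then $a+i=\beta a$, and we replace $(k,i)$ by $(k-1,0)$. In any case,
\begin{equation}\label{e:ki}
\beta^k(\theta-\ell)=i+1-\ell\quad\text{with}\quad k\ge0\,,\ 0\le i\le N-2\,.
\end{equation}
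The value $k=0$ would give $\theta=i+1$, which is impossible. If $k=1$, then $\theta(\beta-1)=i+1$, that is, $\beta^2-(N+1)\beta+(N-1-i)=0$. The other root of this equation lies in $(0,1)$, which contradicts~(B).

Let $k\ge2$. Then~\eqref{e:ki} gives $\theta(\beta^2-\beta-1)\le N-1$, hence $\beta\theta\le1$. The interval $\beta\cdot(a,1)$ begins with an interval congruent to $(a,1)$. By induction, $\beta^k\cdot(a,1)$ begins with an interval congruent to $\beta^2\cdot(a,1)$. The latter ends with $\beta\cdot(N,\beta)\cong(0,\beta\theta)$, which starts at distance $\beta\ell=\ell+\theta$ from its left endpoint. Multiplying the congruence in~\eqref{e:two} by $\beta^k$ and using~\eqref{e:ki}, we get
\[
(i+1+\theta,\ i+1+\theta+\beta\theta)\cong(0,\beta\theta)\,.
\]
The interval on the left lies in $(0,\beta)$, because $i\le N-2$ and $\beta\theta\le1$. So it is congruent to $(\theta,\theta+\beta\theta)$. This contradicts Lemma~\ref{l:exponent}.
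\end{proof}

\section{Counting coincidences}\label{sec:coin}

We assume $(*)$ in this section, so $b$ and $c$ are not linked. Lebesgue measure is denoted by $\mathrm{Leb}$. For $r>0$, set
\[
\omega(r)=\sup_{t\in\R,\ \zeta\in\hat K}\mathrm{Leb}\big\{x\in(0,1)\mid\|\Phi_c(x+t)-\Phi_b(x)-\zeta\|\le r\big\}\,.
\]

\begin{lemma}\label{l:omega}
We have $\omega(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
It suffices to consider $t\in[0,1]$ and $\zeta$ within distance $r$ of a fixed compact set. If $t_i\to t$, then $\Phi_c(x+t_i)\to\Phi_c(x+t)$ almost everywhere. Hence, if the lemma fails, there is a $t$ for which $\Phi_c(x+t)-\Phi_b(x)$ is constant on a set $E$ of positive measure. We may assume that $E$ lies in an interval $I$ with $I\subseteq(0,1)$ and $I+t\subseteq(0,1)$.

Call \emph{cell} of order $n$ a non-empty set $I\cap u\cap(w-t)$, where $u$ and $w$ are cylinders of order $n$ of $T$ and~$S$. Choose $k$ with $B^k>3$, and $\eta$ as in the proof of Lemma~\ref{l:count} for both maps. A cell of order $n$ is \emph{short} if its length is less than $\eta B^{-n}$. A short cell contains at most three cells of order $n+k$. So the points of a given cell whose cells of orders $n,n+k,\dots,n+jk$ are all short have measure at most $3^j\eta B^{-n-jk}$. Therefore almost every point lies in infinitely many cells that are not short.

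Take such a point which is also a density point of~$E$, and apply $T^n$ to these cells. By~\eqref{e:phi}, we obtain intervals $I_i\subseteq(0,1)$ of length at least~$\eta$, and numbers $t_i\in[-1,1]$, such that $\Phi_c(x+t_i)-\Phi_b(x)$ is constant on $I_i$ outside a set whose measure tends to~$0$. Passing to a subsequence, we find that $b$ and $c$ are linked, a contradiction.
\end{proof}

Let $D\subset K$ be the finite set of numbers $[w]-[u]$, where $u$ and $w$ are cylinders of order $1$ of $T$ and~$S$. Choose $A_0\ge1$ such that all finite or infinite sums $\sum_{i\ge1}e_iB^{-i}$ with $e_i\in D$ are bounded by $A_0$, both in $\R$ and in~$\hat K$. Put $A=2A_0$.

A \emph{box} of order $m$ is the set of all pairs $(u,w)$ of cylinders of order $m$ with
\[
\big|[w]-[u]-\xi\big|\le A\quad\text{and}\quad\big\|[w]-[u]-\zeta\big\|\le A\,,
\]
for some fixed $\xi\in\R$ and $\zeta\in\hat K$. Let $r_m$ be the largest number of pairs in a box of order~$m$.

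\begin{prop}\label{p:rm}
There are $0<s_0<1$ and $C$ such that $r_m\le CB^{s_0m}$ for all~$m$.
\end{prop}

\begin{proof}
Split a pair of order $m+m'$ into a prefix of order $m$ and a suffix of order~$m'$. Then $[w]-[u]=B^{m'}z+z'$, where $z$ and $z'$ are the corresponding differences, and $B^{-m'}z'$ is bounded by $A_0$ for both absolute values. Suppose that $\min(B,\|B\|)^{m'}\ge2$. Then the prefixes of the pairs in a box lie in one box, and, for a given prefix, the suffixes lie in one box. So $r_{m+m'}\le r_mr_{m'}$, and it suffices to prove that $r_m=o(B^m)$.

Fix a box and put $t=B^{-m}\xi$. If $(u,w)$ is in the box and $(x,y)\in u\times w$, then
\begin{equation}\label{e:near}
|y-x-t|\le2AB^{-m}\,,\qquad\|\Phi_c(y)-\Phi_b(x)-B^{-m}\zeta\|\le2A\|B\|^{-m}\,.
\end{equation}
Fix $j_0\ge1$. A pair is \emph{old} if an endpoint of $u$ or $w$ is $0$, $1$ or a cut of order at most $m-j_0$.

If a pair is not old, then the endpoints of $T^m(u)$ and $S^m(w)$ belong to a finite set that depends only on~$j_0$. Indeed, they are one-sided limits at $0$ or $1$ of boundedly many iterates of $T_b$ or~$T_c$. So $u\times w$ has area at least $\eta^2B^{-2m}$, with $\eta=\eta(j_0)>0$. These rectangles are disjoint, and the set defined by~\eqref{e:near} has area at most $4AB^{-m}\omega(2A\|B\|^{-m})$. By Lemma~\ref{l:omega}, the box contains $o(B^m)$ pairs that are not old, uniformly in $\xi$ and~$\zeta$.

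To count the old pairs, divide $\R$ into intervals of length $B^{-m}$, and call their closed $3AB^{-m}$-neighbourhoods \emph{windows}. By~\eqref{e:near}, for each pair in the box, some window contains the closures of both $u$ and $w-t$. Let $Z_i$ consist of $0,1,-t,1-t$, the cuts of $T$ of order at most~$i$, and the translates by $-t$ of the cuts of $S$ of order at most~$i$. For a window that meets~$Z_m$, let $j\le m$ be maximal such that it meets $Z_{m-j}$. Old pairs lie in windows with $j\ge j_0$.

By Lemma~\ref{l:count}~(i), there are $O(B^{m-j})$ windows with a given value of~$j$. By Lemma~\ref{l:count}~(ii), each of them contains $O(e^{2\eps j})$ pairs. Choose $\eps$ with $e^{2\eps}<B$. Then the number of old pairs is $O\big(B^m(e^{2\eps}/B)^{j_0}\big)$. Since $j_0$ is arbitrary, $r_m=o(B^m)$.
\end{proof}

We use the following result of Shmerkin \cite[Section~6 and Lemma~1.7]{Shmerkin}.

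\begin{theo}[Shmerkin]\label{t:shmerkin}
Let $0<\lambda<1$, and let $z_1,z_2,\dots$ be independent, identically distributed real random variables with finitely many values. Let $\tau$ be the law of $\sum_{j\ge1}z_j\lambda^j$, and $\tau_k$ the law of $\sum_{j=1}^kz_j\lambda^j$. Assume one of the following.
\begin{enumerate}
\item[(i)] The number $\lambda$ and the values of $z_1$ are algebraic.
\item[(ii)] There is $R$ such that, for infinitely many~$k$, distinct strings $(z_1,\dots,z_k)$ give sums at distance at least $\lambda^{Rk}$.
\end{enumerate}
Then, for every $r>1$, the $L^r$-dimension of $\tau$ is
\[
\min\Big\{1,\ \lim_{k\to\infty}\frac{\log\sum_y\tau_k(\{y\})^r}{(r-1)\,k\log\lambda}\Big\}\,.
\]
In particular, if all atoms of $\tau_k$ have mass at most $\lambda^k$, for all~$k$, then for every $s<1$ there is $C$ with $\tau(I)\le C|I|^s$ for all intervals~$I$.
\end{theo}

Fix $m$ and $t\in\R$. For $x\in(0,1)$ outside a countable set, put $y=x+t \bmod 1$, and let $u_j$ and $w_j$ be the cylinders of order $m$ that contain $T^{(j-1)m}(x)$ and $S^{(j-1)m}(y)$. We call $(u_j,w_j)_{1\le j\le k}$ the \emph{itinerary} of $x$ of length~$k$.

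\begin{prop}\label{p:weights}
Let $W$ be a non-negative function on the pairs of cylinders of order~$m$, with sum $P>0$. Assume that the sum of $W$ over every box is at most $PB^{-m}$. Then, for every $\eps>0$, there is $C$ such that, for all~$k$,
\[
\sum\ \prod_{j=1}^kW(u_j,w_j)\le C\,e^{\eps mk}\,(PB^{-m})^k\,,
\]
where the sum runs over the distinct itineraries of length~$k$.
\end{prop}

\begin{proof}
Choose independent pairs $(u_j,w_j)$ with law $W/P$, and set $z_j=[w_j]-[u_j]$ and $\lambda=B^{-m}$. If $b$ is algebraic, then condition (i) of Theorem~\ref{t:shmerkin} holds. Otherwise, put $\gamma=|b|^{1/q}$, so that $b=\pm\gamma^q$ and $c=\pm\gamma^p$. The sums of two distinct strings of length $k$ differ by $\lambda^k$ times the value at $\gamma$ of a non-zero integer polynomial of bounded height and degree less than $pqmk$. As $|b|\notin\cE$, condition (ii) holds.

Suppose that $\sum_{i=1}^kz_i\lambda^i=\zeta$. This is an identity in~$K$, and
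\[
z_j=\lambda^{-j}\Big(\zeta-\sum_{i<j}z_i\lambda^i\Big)-\sum_{j<i\le k}z_i\lambda^{i-j}\,.
\]
The last sum is bounded by $A_0$ for both absolute values. Hence $(u_j,w_j)$ lies in a box determined by $\zeta$ and $z_1,\dots,z_{j-1}$. It follows that $\tau_k(\{\zeta\})\le B^{-mk}=\lambda^k$.

For the itinerary of a point~$x$, we have
\[
y-x=\sum_{j=1}^kz_j\lambda^j+\lambda^k\big(S^{mk}(y)-T^{mk}(x)\big)\,,
\]
and $y-x$ takes at most two values. So the infinite sums $\sum_{j\ge1}z_j\lambda^j$ that begin with an itinerary of length $k$ lie in two intervals of length $2(1+A_0)\lambda^k$. The sum to be estimated is at most $P^k$ times the $\tau$-measure of these intervals, and Theorem~\ref{t:shmerkin} gives the bound.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In the first two proofs, $s_0$ is the number given by Proposition~\ref{p:rm}.

\begin{proof}[Proof of Theorem~\ref{t:host}]
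Let $h>s_0\log B$ be the entropy of~$\mu$. As $\mu$ has no atoms, we can ignore countable sets. Fix $f,g,\delta$ as in Lemma~\ref{l:bad}, and decrease $\kappa$ so that $\kappa<h-s_0\log B$. Let $0<\eps<\kappa\delta/(4+\log B)$.

A cylinder $u$ of $T$ of order $m$ is \emph{typical} if $\mu(u)\ge e^{-(h+\eps)m}$. By the Shannon--McMillan--Breiman theorem, the other cylinders have total measure at most $\eps^2$ when $m$ is large. Define
\[
\rho(u)=B^{-m}+e^{-(h+\eps)m}\,\mathbf 1_{u\text{ typical}}\,,\qquad
W(u,w)=\begin{cases}\rho(u)\,e^{\kappa m}&\text{if $(u,w)$ is bad,}\\ \rho(u)&\text{otherwise.}\end{cases}
\]
By Lemmas~\ref{l:count}~(i) and~\ref{l:bad}, the sum $P$ of $W$ satisfies $B^m\le P\le C_1B^m$, with $C_1$ independent of~$m$. Since $\rho(u)\le2e^{-hm}$, the sum of $W$ over a box is at most $2r_me^{(\kappa-h)m}$, which is at most $1$ for large~$m$. So Proposition~\ref{p:weights} applies. We fix a large~$m$, with $C_1\le e^{\eps m}$.

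Write $n=mk$. Let $E_k$ be the set of points $x$ such that
\begin{enumerate}
\item[(a)] the cylinder of order $n$ containing $x$ has $\mu$-measure at most $e^{-(h-\eps)n}$,
\item[(b)] at most $\eps k$ of the cylinders $u_1,\dots,u_k$ are not typical,
\item[(c)] at least $\delta k$ of the pairs $(u_1,w_1),\dots,(u_k,w_k)$ are bad.
\end{enumerate}
The itinerary of a point in $E_k$ satisfies
\[
\prod_{j=1}^kW(u_j,w_j)\ge e^{-(h+\eps)n}B^{-\eps n}e^{\kappa\delta n}\,.
\]
By Proposition~\ref{p:weights}, the sum of these products is at most $Ce^{2\eps n}$. This bounds the number of such itineraries, and (a) gives
\[
\mu(E_k)\le C\exp\big((4+\log B)\,\eps n-\kappa\delta n\big)\,.
\]
Hence almost every $x$ lies in finitely many sets~$E_k$.

For almost every~$x$, condition (a) holds for all large~$k$. By the ergodic theorem for $T^m$ and Markov's inequality, so does~(b), outside a set of measure at most~$\eps$. Outside this set, (c) therefore fails for all large~$k$, and
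\[
\limsup_{n\to\infty}\Big|\frac1n\sum_{i<n}f(T^i(x))\,g(S^i(y))\Big|\le\delta+\big(\delta+O(1/m)\big)\sup|fg|\,.
\]
Let $m\to\infty$, then $\eps\to0$, and then $\delta\to0$. We find that these averages tend to $0$ almost everywhere. This holds simultaneously for a countable family of pairs $f,g$ spanning all pairs under consideration. Together with the ergodic theorem for~$f$, it gives equidistribution with respect to $\mu\times\nu_c$. Finally, a point whose $S$-orbit is equidistributed with respect to $\nu_c$ is normal in base~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inter}]
Let $s$ be the asserted bound, and let $0<\eps<1-s_0$. For pairs of order~$m$, set
\[
W(u,w)=\mathbf 1_{u\cap X\ne\emptyset}\,\mathbf 1_{w\cap Y\ne\emptyset}+B^{(s_0-1+\eps)m}\,.
\]
By Lemma~\ref{l:count}, the sum $P$ of $W$ satisfies
\[
B^{(s_0+\eps)m}\le PB^{-m}\le B^{(s+3\eps)m}
\]
for large~$m$. The sum over a box is at most $2r_m\le B^{(s_0+\eps)m}$, so Proposition~\ref{p:weights} applies.

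The itinerary of a point of $X\cap(Y-t)$ consists of pairs of weight at least~$1$. Hence, apart from a countable set, $X\cap(Y-t)$ is covered by $Ce^{\eps n}B^{(s+3\eps)n}$ intervals of length $B^{-n}$, for every multiple $n$ of~$m$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pisot}]
A power of a Pisot number generates the same field, so $K=\Q(B)$. The numbers $t_n=S^n(x)-T^n(x)$ satisfy $t_0=0$, and $t_{n+1}-Bt_n$ belongs to a fixed finite set of algebraic integers of~$K$. They are bounded by~$1$. Their other conjugates are bounded too, because $B$ is a Pisot number. So they lie in a finite set~$F$ that does not depend on~$x$. This proves the second claim.

Let $x\in(0,1)$ be normal in base~$b$. Then $x\notin K$, since elements of $K$ have eventually periodic orbits by the same argument. In particular, $x$ is not a cut of either map. Every limit of empirical measures along the $T$-orbit of $x$ has average $\nu_b$ under~$T_b$, so it equals~$\nu_b$.

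Let $u$ and $w$ be the cylinders of order $k$ containing $T^n(x)$ and $S^n(x)$. Then
\[
[u]=[w]-B^kt_n+t_{n+k}\,.
\]
Cylinders with the same value $[u]$ lie in an interval of length $B^{-k}$. By Lemma~\ref{l:count}~(ii), each $w$ thus occurs together with at most $C|F|^2e^{\eps k}$ different cylinders~$u$. It follows that every limit of empirical measures along the $S$-orbit of $x$ has entropy at least $\log B$, so it equals~$\nu_c$. Hence $x$ is normal in base~$c$. The converse follows by symmetry.
\end{proof}

We finally show that the threshold $s_0$ is needed, and give some examples.

\begin{prop}\label{p:threshold}
Let $\beta>2$, $\beta\notin\Z$, and $N=\lfloor\beta\rfloor$. For $b=\beta$ and $c=-\beta$, every $s_0$ as in Theorem~\ref{t:host} or~\ref{t:inter} satisfies $s_0\ge\log N/\log\beta$.
\end{prop}

\begin{proof}
Let $X$ be the set of sums $\sum_{k\ge1}a_k\beta^{-k}$ with $a_k\in\{0,\dots,N-1\}$. Let $Y$ be the set of sums $\sum_{k\ge1}e_k(-\beta)^{-k}$ with $e_k\in\{-N,\dots,-1\}$. We have $X\subset[0,1)$ and $Y\subset(0,1)$, so these sums are the expansions in bases $\beta$ and~$-\beta$. Both sets are invariant and have dimension $\log N/\log\beta<1$.

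Taking $e_k=-a_k-1$ for odd $k$ and $e_k=a_k-N$ for even~$k$, we see that
\[
Y=X+\frac{\beta-N}{\beta^2-1}\,.
\]
No point of $Y$ is normal in base~$-\beta$, since the digit $-N-1$ is missing. Now apply Theorem~\ref{t:inter} to $X$ and~$Y$, and Theorem~\ref{t:host} to the uniform Bernoulli measure on~$X$.
\end{proof}

The bases $3/2$, $-3/2$ and $9/4$ are divergent by Lemma~\ref{l:div}, so none of their sets of normal numbers contains another. The base $\sqrt2$ is divergent because it is not a Perron number, hence not a Parry number. Thus normality in base $2$ neither implies nor follows from normality in base~$\sqrt2$. The computations at the end of~\cite{LS} show that $\beta$ is divergent when $\beta^4=\beta+1$, and that $-\beta$ is divergent when $\beta^7=\beta^6+1$. Corollary~\ref{c:iff} therefore applies to both of these numbers.

Three cases remain open.
\begin{enumerate}
\item For a Salem number, there is no second absolute value with $\|\beta\|>1$.
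\item For $|b|\in\cE$, Propositions~\ref{p:A} and~\ref{p:rm} still hold, but Theorem~\ref{t:shmerkin} is not available.
\item For the other pairs of non-divergent algebraic integers outside case~(B), we do not know whether a link can occur. If $K$ has a second absolute value with $\|b\|>1$ for which they are not linked, then the proofs of Theorems~\ref{t:host} and~\ref{t:inter} apply unchanged.
\end{enumerate}

\end{document}
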